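\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem{convention}[lemma]{Convention}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathfrak F}
\newcommand{\K}{\mathbb K}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tO}{\widetilde{\mathcal O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{Nash blowups of a singular foliation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

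\begin{document}
\maketitle

\begin{abstract}
Louis attached a series of Nash blowups to a geometric resolution of a singular foliation. He showed that the foliation lifts to each of them, that the $k$-th one carries a Lie $k$-algebroid, and that the first lift is a Debord foliation. We give a short proof of these results and of their independence of the resolution. The lift comes from differentiating the condition that a section lies in a subbundle. This needs no bracket on the resolution and no flow on its vector bundles. All remaining identities are inherited from the regular part.
\end{abstract}

{\small\noindent\textbf{Keywords}: Singular foliations, Nash blowup, Debord foliations, Lie $n$-algebroids.}
\tableofcontents

\section*{Introduction}
A singular foliation $\F$ on a manifold $M$ is an involutive, locally finitely generated module of vector fields. On a dense open set $U$ it is an ordinary foliation. One would like to modify $M$ outside $U$, by a proper surjective map, so that $\F$ lifts and becomes simpler.

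Nash's method is to take a vector subbundle defined over $U$ and to close up its graph in a Grassmann bundle. Rossi \cite{Rossi} used it for coherent sheaves, Sert\"oz \cite{Sertoz} for the tangent spaces of the leaves of a holomorphic foliation, and Mohsen \cite{Mohsen} for the relations between generators of a smooth one. Louis \cite{Louis} applied it to every differential of a geometric resolution
$$\cdots\longrightarrow E_{-2}\longrightarrow E_{-1}\longrightarrow TM$$
of $\F$, and obtained spaces $\tM_0,\tM_1,\dots,\tM_\infty$. His main results \cite[\S2.2]{Louis} are as follows.
\begin{enumerate}
\item The spaces $\tM_i$ depend only on $\F$.
\item The foliation $\F$ lifts to a singular foliation $\widetilde\F_i$ on each $\tM_i$.
\item For $k\ge1$, the foliation $\widetilde\F_k$ is the image of a Lie $k$-algebroid. In particular, $\widetilde\F_1$ is a Debord foliation.
\end{enumerate}
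We prove all three.

The central point is the second one. The proof in \cite[\S3.3]{Louis} starts from a universal Lie $\infty$-algebroid \cite{LLS}. Its binary bracket defines linear vector fields on the bundles $E_{-i}$. A tangency argument on graphs shows that their flows commute with the differentials, and these flows are then transported to the Grassmann bundles. The case $i=1$ is treated again in \cite[Theorem 1.5.64]{LLR} and in \cite{Louis2}; the latter also uses a bracket and flows of linear vector fields.

We replace this by one observation. Let $X\in\F$, and let $V$ be the subbundle that is being blown up. In a local frame there is a matrix $B$, defined also at the singular points, such that $X+B$ preserves the sections of $V$. Therefore
$$X[v]\equiv -Bv \pmod V\qquad\text{for every section $v$ of $V$.}$$
The left side is the derivative of $x\mapsto V(x)$ along $X$. The right side makes sense at every point of the Grassmann bundle, and it is the lift. To see that the lift preserves the blowup, we only need to know that $U$ is a union of leaves. In the algebraic setting even this is unnecessary.

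For the third point, we realize the pulled back Lie $\infty$-algebroid as a subalgebra of the given one over $U$, so there is no Jacobi identity to verify. For the first, a formula for the isomorphism replaces the cohomological dimension counts of \cite[\S3.2]{Louis}.

The statements are due to Louis and, for $i=1$, partly to Mohsen. Several ingredients are also known. Lifting a derivation to a free resolution is standard \cite[\S3]{IM}. Our lift is, in charts, the classical matrix Riccati equation \cite[\S6.5]{BM}; for a suitable $B$ it is the vector field that Louis obtains from flows. The use of the tautological quotient is taken from \cite{Mohsen,Louis}, and our proof of independence extends Mohsen's change of generators \cite[\S2.2]{Mohsen}. The contribution of this note is the shorter argument. It quotes two classical facts: Hermann's theorem on leaves and the comparison theorem for projective resolutions. Mohsen's results are used only to recognize the Lie algebroid of his groupoid.

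Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:blowup} constructs the blowups and states the theorems, which are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains two examples, and Appendix \ref{app} collects what we use about Grassmannians.

\section{Preliminaries: foliations and their resolutions}\label{sec:prelim}
\begin{convention}
The manifold $M$ is smooth, real analytic or complex, with sheaf of functions $\mathcal O$ and field of scalars $\K$. Maps and sections are of the same class. Modules are sheaves, and sections are local. Algebraic varieties are dealt with in Remark \ref{rem:alg}.
\end{convention}

\subsection{Singular foliations}
Let $\F\subset\mathfrak X(M)$ be a singular foliation, and put $T_x\F=\{X(x):X\in\F\}$. The \emph{regular part} $U$ is the set of points near which $\dim T_x\F$ is constant. It is open and dense, because this dimension is bounded and lower semicontinuous.

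\begin{theorem}[Hermann \cite{Hermann}; see also {\cite{AS}, \cite[\S1.7]{LLR}}]
The manifold $M$ is partitioned into connected immersed submanifolds, the leaves, with tangent spaces $T_x\F$. Two points of a leaf are joined by a composite of flows of elements of $\F$, and these flows preserve $\F$.
\end{theorem}

In particular, $U$ is a union of leaves. Suppose that a curve satisfies $\dot\gamma(t)=\sum_a u_a(t)X_a(\gamma(t))$ with $X_a\in\F$ and continuous coefficients $u_a$. This equation can be solved inside any leaf, so by uniqueness $\gamma$ stays in one leaf. Hence
\begin{equation}\label{eq:leaves}
\text{if such a curve starts in $U$, it stays in $U$.}
\end{equation}

\subsection{Vector fields on closed subsets}\label{sec:closed}
Let $S$ be a closed subset of a manifold $G$. Functions on $S$, and sections over $S$ of vector bundles on $G$, are by definition locally restrictions from $G$. As in \cite{Louis}, a vector field $Z$ on an open subset of $G$ is \emph{tangent to $S$} if its flow preserves $S$. By uniqueness of integral curves, this condition is local and depends only on $Z|_S$. Such restrictions are the \emph{vector fields on $S$}, and their values form $TS$.

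A \emph{singular foliation on $S$} is an involutive, locally finitely generated module of vector fields on $S$. It is \emph{Debord} if it is the image of a Lie algebroid whose anchor is injective on a dense open set. Ranks of vector bundles need only be locally constant.

\subsection{Resolutions and Lie $\infty$-algebroids}
A \emph{partial resolution} of $\F$ of length $N\ge1$ is a complex of vector bundles
$$E_{-N}\xrightarrow{\dd^{(N)}}\cdots\xrightarrow{\dd^{(2)}}E_{-1}\xrightarrow{\dd^{(1)}=\rho}E_0=TM$$
with $\rho(\Gamma(E_{-1}))=\F$, whose sheaves of sections form a sequence that is exact at $E_{-i}$ for $1\le i<N$. A \emph{geometric resolution} is such a complex, possibly infinite, that is exact at every $E_{-i}$ with $i\geq1$. Its truncations are partial resolutions. Partial resolutions of length $1$ always exist locally, since any finite family of generators gives one.

A \emph{Lie $\infty$-algebroid} structure on $E=\bigoplus_{i\ge1}E_{-i}$ with anchor $\rho$ is a family of graded symmetric brackets $\ell_n$ of degree $+1$ on $\Gamma(E)$ that satisfy the higher Jacobi identities. The brackets are $\mathcal O$-multilinear, except that
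$$\ell_2(a,fb)=f\ell_2(a,b)+\rho(a)[f]\,b,$$
where $\rho$ is zero outside degree $-1$. Moreover $\rho\,\ell_1=0$, and $\rho\,\ell_2(a,b)=[\rho a,\rho b]$ for $a,b$ of degree $-1$. It is a \emph{Lie $k$-algebroid} if $E_{-i}=0$ for $i>k$. A \emph{universal Lie $\infty$-algebroid} of $\F$ is such a structure on a geometric resolution, with $\ell_1=\dd^{(i)}$ on $E_{-i}$ for $i\ge2$ \cite{LLS}. It appears below only as the hypothesis of Theorem \ref{thm:algebroid}(3).

\section{Blowup procedures}\label{sec:blowup}
\subsection{The blowup spaces}
Fix a partial resolution of length $N$. For $x\in U$ put
$$V_0(x)=\im\rho_x,\qquad V_i(x)=\ker\dd^{(i)}_x\quad(1\le i\le N).$$
These are subbundles over $U$, and $V_i(x)=\im\dd_x^{(i+1)}$ for $i<N$. Indeed, $\rho$ has locally constant rank on $U$. If $\dd^{(i)}$ does, then every vector of $V_i(x)$ extends to a section of $\ker\dd^{(i)}$, which by exactness lies in the image of $\dd^{(i+1)}$. So $\dd^{(i+1)}$ has image $V_i$, and has locally constant rank in turn.

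\begin{definition}
Let $G_i=\Gr(E_{-i})$ be the bundle of all subspaces of the fibres of $E_{-i}$, and let $\sigma_i\colon U\to G_i$ be the section $x\mapsto V_i(x)$. For a geometric resolution of finite length $N$, let also $G_\infty=G_1\times_M\dots\times_MG_N$ and $\sigma_\infty=(\sigma_1,\dots,\sigma_N)$. The \emph{$i$-th blowup space} is
$$\tM_i=\overline{\sigma_i(U)}\subset G_i.$$
We write $\Pi\colon G_i\to M$ and $\pi\colon\tM_i\to M$ for the projections, and $\tO$ for the sheaf of functions on $\tM_i$.
\end{definition}

For a geometric resolution these are the spaces of \cite{Louis}. There the section $x\mapsto\im\dd_x^{(i+1)}$ is taken on a possibly larger open set on which it is continuous, and this does not change the closure.

The map $\pi$ is proper because Grassmannians are compact. Its image is closed and dense, so it is onto. The graph $\sigma_i(U)$ is a closed submanifold of $\Pi^{-1}(U)$, so it equals $\pi^{-1}(U)$. \emph{We identify $U$ with this dense open subset of $\tM_i$.} The words ``by density'' will mean that a closed condition that holds on $U$ holds on $\tM_i$.

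For instance, a vector field tangent to $\tM_i$ preserves its open subset $U$ for small times, so it is tangent to the submanifold $U$. By density, brackets of vector fields on $\tM_i$, and their action on $\tO$, do not depend on the extensions to $G_i$ and can be computed on $U$.

\subsection{Main results}
An \emph{isomorphism} of closed subsets of manifolds is a homeomorphism which, together with its inverse, extends locally to a map of the ambient manifolds.

\begin{theorem}\label{thm:independence}
Let $i\in\mathbb N_0\cup\{\infty\}$, and let $\tM_i$ and $\tM_i'$ be built from two resolutions of $\F$. There is a unique isomorphism $\tM_i\to\tM_i'$ over $M$ that is the identity on $U$.
\end{theorem}

A \emph{lift} of $X\in\F$ is the restriction to $\tM_i$ of a vector field on $G_i$ that projects to $X$ and is tangent to $\tM_i$. In the analytic settings, the vector field on $G_i$ is required to exist locally over $M$.

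\begin{theorem}\label{thm:lift}
Let $i\in\mathbb N_0\cup\{\infty\}$.
\begin{enumerate}
\item Every $X\in\F$ has a unique lift $\widetilde X$ to $\tM_i$.
\item The map $X\mapsto\widetilde X$ is an $\mathcal O$-linear morphism of Lie algebras, and is independent of all choices.
\item The $\tO$-module $\widetilde\F_i$ generated by the lifts is a singular foliation on $\tM_i$.
\end{enumerate}
\end{theorem}

For $1\le k\le N$, let $K\subset\pi^*E_{-k}$ be the tautological subbundle on $\tM_k$, whose fibre at $V$ is $V$. Put $Q=\pi^*E_{-k}/K$.

\begin{theorem}\label{thm:algebroid}
The following hold on $\tM_k$.
\begin{enumerate}
\item Every $V\in\pi^{-1}(x)$ satisfies $\im\dd_x^{(k+1)}\subset V\subset\ker\dd_x^{(k)}$, where a missing differential is read as zero. Thus $K$ equals $\ker\dd^{(k)}$ over $U$, and wherever the complex of fibres is exact at $E_{-k}$.\footnote{For a geometric resolution, this locus of exactness is the set $M_{\mathrm{reg}^k,\F}$ in the corresponding statement of \cite{Louis}.}
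\item There is a bundle map $\widetilde\rho\colon\pi^*E_{-1}\to T\tM_k$ whose image on sections is $\widetilde\F_k$. Together with the differentials, it induces a complex
\begin{equation}\label{eq:complex}
0\longrightarrow Q\longrightarrow\pi^*E_{-k+1}\longrightarrow\cdots\longrightarrow\pi^*E_{-1}\xrightarrow{\ \widetilde\rho\ }T\tM_k,
\end{equation}
which reads $0\to Q\to T\tM_1$ if $k=1$. This complex is exact at $Q$, on sections and on the fibres over $U$. The bundle $Q$ depends only on the image of $\dd^{(k)}$ in $\Gamma(E_{-k+1})$.
\item Suppose that $E$ is a geometric resolution carrying a universal Lie $\infty$-algebroid. Then \eqref{eq:complex} has a unique Lie $k$-algebroid structure, with anchor induced by $\widetilde\rho$, such that the natural map from $\Gamma(E)$ to its sections preserves all brackets.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:independence}, the spaces $\tM_1$ built from local generators glue together. So $\tM_1$ is defined for every singular foliation, whether or not it has a geometric resolution.

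\begin{corollary}\label{cor:debord}
For every singular foliation $\F$, the foliation $\widetilde\F_1$ is Debord. In the smooth case, its Lie algebroid $Q$ is that of Mohsen's blowup groupoid.
\end{corollary}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:lift}}
Fix $X\in\F$. We work on a small coordinate neighbourhood $W\subset M$ of an arbitrary point, and trivialize the bundles there. Sections are then columns of functions, on which $X$ acts entrywise.

\begin{lemma}\label{lem:B}
After shrinking $W$, there are matrices $B_0,\dots,B_N$ of functions on $W$ such that $\nabla_i=X+B_i$ preserves the sections of $V_i$ over $U\cap W$.
\end{lemma}
\begin{proof}
The operator $\nabla_0=[X,\cdot\,]$ has this form, and it preserves $\F=\im\dd^{(1)}$. Suppose that $\nabla_{i-1}$ preserves the sheaf $\im\dd^{(i)}$. For each element $e$ of the frame of $E_{-i}$, choose $B_ie$ such that $\dd^{(i)}(B_ie)=\nabla_{i-1}(\dd^{(i)}e)$. By the Leibniz rule, $\dd^{(i)}\nabla_i=\nabla_{i-1}\dd^{(i)}$. So $\nabla_i$ preserves the sheaf $\ker\dd^{(i)}$. If $i<N$, this sheaf is $\im\dd^{(i+1)}$, and the induction continues. Over $U$, the sheaves $\F$ and $\ker\dd^{(i)}$ consist of the sections of $V_0$ and $V_i$.
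\end{proof}

The tangent space of $\Gr(\K^n)$ at $V$ is $\Hom(V,\K^n/V)$, see Appendix \ref{app}. We can therefore define a vector field on the whole of $G_i|_W=W\times\Gr(\K^n)$ by
\begin{equation}\label{eq:lift}
\widehat X(x,V)=\bigl(X(x),\ v\mapsto-B_i(x)v \bmod V\bigr).
\end{equation}
For $i=\infty$, we use this formula in each factor. Clearly $\widehat X$ projects to $X$.

\begin{lemma}\label{lem:tangent}
The vector field $\widehat X$ is tangent to $\sigma_i(U)$. Moreover, every combination $Z=\sum_af_a\widehat X_a$, with $X_a\in\F$ and functions $f_a$ on an open subset of $G_i$, is tangent to $\tM_i$.
\end{lemma}
\begin{proof}
For finite $i$, the derivative of $x\mapsto V_i(x)$ along $X$ is the map $v\mapsto X[v]\bmod V_i$, where $v$ runs over the sections of $V_i$. By Lemma \ref{lem:B}, $X[v]\equiv-B_iv$ modulo $V_i$. Hence $\widehat X\circ\sigma_i=T\sigma_i(X)$. For $i=\infty$ this holds factor by factor.

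The projection to $M$ of an integral curve of $Z$ is a curve as in \eqref{eq:leaves}. So the flow of $Z$ preserves $\Pi^{-1}(U)$. Inside this open set, $\sigma_i(U)$ is a closed submanifold to which $Z$ is tangent, so it is preserved too. By continuity of the flow, so is its closure $\tM_i$. (For complex time, apply this to $Z$ and $\sqrt{-1}\,Z$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Lemma \ref{lem:tangent} gives lifts locally over $M$. Any lift is tangent to $U$ and projects to $X$, so it equals $X$ on $U$. By density it is unique, and the local lifts glue to a vector field $\widetilde X$. In the smooth case, a partition of unity on $M$ combines the fields $\widehat X$ into one projectable vector field on $G_i$. Its restriction is $\widetilde X$, so it is tangent to $\tM_i$. This proves item 1.

The identities $\widetilde{X+fY}=\widetilde X+(\pi^*f)\widetilde Y$ and $\widetilde{[X,Y]}=[\widetilde X,\widetilde Y]$ hold on $U$, hence everywhere. For the same reason, the isomorphisms of Theorem \ref{thm:independence} carry lifts to lifts. This proves item 2.

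The module $\widetilde\F_i$ is locally generated by the lifts of finitely many generators of $\F$. Its elements are vector fields on $\tM_i$ by Lemma \ref{lem:tangent}. It is involutive by item 2 and the Leibniz rule.
\end{proof}

\subsection{Proof of Theorem \ref{thm:algebroid}}
Item 1 holds on $U$, hence everywhere by density.

For item 2, put $\widetilde\rho(\pi^*e)=\widetilde{\rho(e)}$. Since lifting is $\mathcal O$-linear, this defines a bundle map with image $\widetilde\F_k$. It equals $\rho$ over $U$, so $\widetilde\rho\circ\pi^*\dd^{(2)}=0$ by density. Let $\delta=\pi^*\dd^{(k)}$ if $k\ge2$, and $\delta=\widetilde\rho$ if $k=1$. Over $U$, the kernel of $\delta$ is $K$. By density, a section $s$ of $\pi^*E_{-k}$ therefore satisfies
$$\delta s=0\iff s\in\Gamma(K).$$
This gives the complex \eqref{eq:complex} and its exactness at $Q$. It also identifies $\Gamma(Q)$ with the image of $\delta$. That image is the $\tO$-module generated by the pullbacks (the lifts, if $k=1$) of the sections in $\im\dd^{(k)}$. It depends only on $\im\dd^{(k)}$, because $\tM_k$ does by Theorem \ref{thm:independence}.

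For item 3, let $\mathcal L=\Gamma(\pi^*E)$. By density, restriction to $U$ embeds $\mathcal L$ into the sections of $E|_U$, where the brackets $\ell_n$ are already defined. We claim that $\mathcal L$ is stable under them. Its elements are locally sums of terms $fa$, with $f\in\tO$ and $a\in\Gamma(E)$. For $n\ne2$, the claim follows from multilinearity. For $n=2$, it follows from
$$\ell_2(fa,gb)=fg\,\ell_2(a,b)+f\,\rho(a)[g]\,b\pm g\,\rho(b)[f]\,a,$$
because $\rho(a)$ and $\rho(b)$ preserve $\tO$ by Theorem \ref{thm:lift}. So $\mathcal L$ is a Lie $\infty$-algebroid with anchor $\widetilde\rho$, all the axioms being inherited from $U$.

It remains to see that
$$\mathcal J=\Gamma(K)\oplus\bigoplus_{i>k}\Gamma(\pi^*E_{-i})$$
is an ideal. It is stable under $\ell_1$ by item 1. For $n\ge2$, a bracket $\ell_n$ with an argument in $\mathcal J$ has degree at most $-k-n+2$. It thus lies in degrees below $-k$, except for $\ell_2(a,s)$ with $a$ of degree $-1$ and $s\in\Gamma(K)$. In that case
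$$\delta\ell_2(a,s)=\pm\ell_2(a,\delta s)=0\quad(k\ge2),\qquad\delta\ell_2(a,s)=[\delta a,\delta s]=0\quad(k=1),$$
so $\ell_2(a,s)\in\Gamma(K)$. The anchor vanishes on $\mathcal J$. Hence $\mathcal L/\mathcal J$ is a Lie $k$-algebroid structure on \eqref{eq:complex}. It is unique because the sections coming from $E$ generate $\mathcal L/\mathcal J$. \qed

\subsection{Proof of Theorem \ref{thm:independence}}
Uniqueness follows by density, and $\tM_0$ does not involve the resolution. Let $1\le i<\infty$. We use the comparison theorem \cite[Theorem 2.2.6]{Weibel}: the identity of a module lifts to a chain map between any two projective resolutions, uniquely up to homotopy. We apply it to the stalks of $E$ and $E'$ at a point, continued to free resolutions if necessary. Near that point, it gives chain maps $\varphi\colon E\to E'$ and $\psi\colon E'\to E$ over the identity of $\F$, and a homotopy $h$. On $E'_{-i}$, the homotopy formula reads
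\begin{equation}\label{eq:homotopy}
1=\varphi\psi+h\dd'+\theta,\qquad\dd'\theta=0,
\end{equation}
where $\theta$ stands for the term $\dd'h$, and the term $h\dd'$ is absent if $i=1$.

Let $Y$ be the closure of $(\sigma_i,\sigma_i')(U)$ in $G_i\times_MG_i'$. Its projections to $\tM_i$ and $\tM_i'$ are proper with dense image, hence onto. A point $(V,V')\in Y$ over $x$ satisfies
$$\varphi V\subset V',\qquad\psi V'\subset V,\qquad\im\theta_x\subset V'\subset\ker\dd'_x,$$
since these closed conditions hold over $U$. By \eqref{eq:homotopy}, every $v'\in V'$ equals $\varphi(\psi v')+\theta v'$. Therefore
\begin{equation}\label{eq:iso}
V'=\varphi V+\im\theta_x.
\end{equation}
So $Y\to\tM_i$ is a proper bijection, hence a homeomorphism. By symmetry, $Y$ is the graph of a homeomorphism $\Phi\colon\tM_i\to\tM_i'$.

To extend $\Phi$ near a point $V$, choose local sections $v_j$ of the tautological bundle of $G_i$ and $w_j$ of $\Pi^*E'_{-i}$ such that the vectors $\varphi v_j+\theta w_j$ form a basis of $\Phi(V)$ at that point. They remain independent nearby, so their span is a local map $G_i\to G_i'$. It extends $\Phi$, by \eqref{eq:iso} and because $\dim\Phi$ is locally constant. The same applies to $\Phi^{-1}$.

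For $i=\infty$, pad the two resolutions with zero bundles to the same length, and use this argument in all degrees at once. \qed

\subsection{Proof of Corollary \ref{cor:debord}}
Apply Theorem \ref{thm:algebroid}(2) with $k=N=1$ to local generators of $\F$. It gives $\widetilde\F_1\simeq\Gamma(Q)$. So $\widetilde\F_1$ is locally free, and the bracket of vector fields makes $Q$ a Lie algebroid. Its anchor is injective over $U$.

Mohsen \cite[\S2.2]{Mohsen} defines his space by charts, which are the spaces $\tM_1$ of minimal local families of generators. His bundle $T\mathcal F$ is the tautological quotient in these charts. By Theorems \ref{thm:independence} and \ref{thm:algebroid}(2), these are our $\tM_1$ and $Q$. The theorem in the introduction of \cite{Mohsen} states that $T\mathcal F$ is the Lie algebroid of his groupoid, and that over $U$ it is the tangent bundle of the leaves. So the two anchors and the two brackets agree over $U$, hence everywhere by density. \qed

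\begin{remark}\label{rem:alg}
The same proofs apply to a smooth complex algebraic variety, with Zariski closures, and to a real one after complexification. Tangency then means preserving the ideal of $\tM_i$. The second half of Lemma \ref{lem:tangent} becomes immediate: if $f$ vanishes on $\sigma_i(U)$, so does $\widehat X[f]$. Neither flows nor leaves are needed. For a singular affine variety $M\subset\mathbb C^n$, take $E_0=M\times\mathbb C^n$, keep only the smooth points in $U$, and let $-B_0$ be the Jacobian matrix of a polynomial extension of $X$.
\end{remark}

\section{Examples}\label{sec:examples}
\begin{example}
Let $\F$ be generated on $\mathbb R^3$ by the rotations
$$X_1=x_2\partial_3-x_3\partial_2,\qquad X_2=x_3\partial_1-x_1\partial_3,\qquad X_3=x_1\partial_2-x_2\partial_1.$$
Here $V_1(x)=\mathbb Rx$, so $\tM_1$ is the blowup of the origin, as computed in \cite[\S4]{Louis}. Use the chart $x=s(1,a,b)$, $V=\mathbb R(1,a,b)$. Since $[X_2,X_1]=X_3$ and $[X_2,X_3]=-X_1$, the matrix $B_1$ for $X_2$ sends $e_1,e_2,e_3$ to $e_3,0,-e_1$. Thus
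$$-B_1(1,a,b)=(b,0,-1)\equiv(0,-ab,-1-b^2)\pmod V.$$
Formula \eqref{eq:lift}, and the same computation for $X_3$, give
$$\widetilde X_2=sb\,\partial_s-ab\,\partial_a-(1+b^2)\partial_b,\qquad\widetilde X_3=-sa\,\partial_s+(1+a^2)\partial_a+ab\,\partial_b.$$
These form a basis of $\widetilde\F_1$ in the chart, and $\widetilde X_1=-a\widetilde X_2-b\widetilde X_3$.
\end{example}

\begin{example}
This variant of an example in \cite[\S1.1]{Mohsen} shows why \eqref{eq:leaves} is needed in the smooth case. Let $\F$ be generated on $\mathbb R$ by $f\partial_x$, where $f$ vanishes exactly on $(-\infty,0]$. Then $\tM_1$ is the disjoint union of $(-\infty,0]$ and $[0,\infty)$, and $Q$ has rank $0$ on the first piece and rank $1$ on the second. The field $\partial_x\notin\F$ extends to $G_1$ and is tangent to $\sigma_1(U)$. However, its flow preserves neither $U$ nor $\tM_1$.
\end{example}

\appendix
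\section{Grassmann bundles}\label{app}
A splitting $\K^n=\K^p\oplus\K^{n-p}$ gives a chart of $\Gr(\K^n)$, in which a matrix $z$ represents the subspace $V=\{(u,zu):u\in\K^p\}$. Let $V(t)$ be a curve in this chart, and let $v(t)=(u(t),z(t)u(t))\in V(t)$. Then
$$\dot v=(\dot u,z\dot u)+(0,\dot zu)\equiv(0,\dot zu)\pmod V.$$
So $v\mapsto\dot v\bmod V$ is a well-defined linear map, represented in the chart by $\dot z$. This is the identification $T_V\Gr(\K^n)=\Hom(V,\K^n/V)$.

If a matrix $B$ has blocks $B_{jl}$ in this splitting, the tangent vector $v\mapsto-Bv\bmod V$ is
$$\dot z=zB_{11}+zB_{12}z-B_{21}-B_{22}z.$$
This is polynomial in $z$ and $B$, so \eqref{eq:lift} is a vector field of the same class as $X$ and $B_i$.

Finally, let $\alpha\colon F\to F'$ be a bundle map, and let $\tau,\tau'$ be the tautological subbundles. The condition $\alpha V\subset V'$ is closed in $\Gr(F)\times_M\Gr(F')$, because it is the vanishing of the induced bundle map $\tau\to\Pi^*F'/\tau'$. The conditions $V\subset\ker\alpha$ and $\im\alpha\subset V'$ are the special cases $V'=0$ and $V=F_x$.

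\end{document}
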